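# Almost stretched Artinian algebras over any field of characteristic different from two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias and Valla classified the Artinian Gorenstein local algebras with Hilbert function $(1,h,2,\dots,2,1,\dots,1)$ over an algebraically closed field of characteristic zero, when the socle degree is large. We classify them for all socle degrees over every field of characteristic $p\neq2$. For $h=2$ we also remove the Gorenstein hypothesis. The main invariant is one Laurent series, taken up to reparametrization and to an explicit precision. Over algebraically closed fields we compute the exact number of moduli. It is at most one when $p=0$, but it is unbounded for every odd prime $p$.

## 1. Introduction

Throughout, $k$ is a field of characteristic $p\ne2$. We allow $p=0$, and "$p\mid n$" means that $n=0$ in $k$. An *algebra* is a finite-dimensional commutative local $k$-algebra $(A,\mathfrak m)$ with residue field $k$.

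Put $H(i)=\dim\mathfrak m^i/\mathfrak m^{i+1}$. The algebra is *almost stretched* if $H(2)=2$. Then $H=(1,h,2,\dots,2,1,\dots,1)$, and we set

$$t=\max\{i:H(i)=2\},\qquad s=\max\{i:H(i)\neq0\},\qquad m=s-t+1 .$$

We call $(s,t)$ the *type*. An almost stretched algebra is *planar* if $h=2$.

### Known results

Elias and Valla [EV] classified the Gorenstein algebras of type $(s,t)$ for $k=\bar k$, $p=0$ and $s\ge2t$. They found exactly $t$ classes, except for special pairs $(s,t)$ where one-parameter families occur.

Elias and Homs [EH] later treated the classification without the restriction $s\ge 2t$. I did not have their text at hand. I regard the whole Gorenstein case with $k=\bar k$ and $p=0$ as known, and claim no novelty for it.

Other results bound the length or the modality.

- Poonen [P] classified algebras of length at most six over algebraically closed fields.
- Jelisiejew [J] treated $H=(1,2,2,2,1,1,1)$ in large enough characteristic.
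- Dimca and Gibson [DG] classified the unimodal complex zero-dimensional complete intersections in the plane.
- Pham, Pfister and Greuel [PPG] classified the simple zero-dimensional complete intersections in every characteristic. They also give partial normal forms for the other planar ones of order two, with a unit that they normalize when a certain integer is prime to $p$. The unimodal case is the subject of [MYZ].

### What is new

To my knowledge, the following results are new.

1. A complete isomorphism classification of almost stretched Gorenstein algebras, for all $h,s,t$, over every field with $p\neq2$. There is no further condition on $p$, and $k$ need not be algebraically closed, perfect or infinite.
2. The same classification for all planar non-Gorenstein algebras.
3. Over algebraically closed fields of odd characteristic, the exact number of moduli and an exact finiteness criterion. In particular, the Elias–Valla theorem fails in every odd characteristic, by arbitrarily many parameters.

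Characteristic two and non-Gorenstein algebras with $h\ge3$ are not treated. The proofs use only standard commutative algebra and do not depend on the cited classifications.

### Statements

Let $O=k[[x]]$, and let $\mathcal R$ be the group of series $\phi\in O$ of order one, under composition. Write $F^\phi=F(\phi(x))$ for $F\in k((x))$. We use $\operatorname{ord}0=\infty$ and $x^\infty O=0$. Put

$$M=\begin{cases}m-1&\text{for Gorenstein algebras, if }p\nmid s+t+1,\\ m&\text{in all other cases,}\end{cases}\qquad T=\min(t,M).$$

For $P\in xO$ and $Q\in x^{\max(m,2)}O$, define

$$B(P,Q)=O[y]/(y^2-2Py-Q,\ x^ty,\ x^{s+1}).$$

For $2\le r<T$ and $J\in x^{m-2r}O$, define

$$V(r,J)=B(x^r,x^{2r}J),\qquad N(r,J)=\min\{t-r+\operatorname{ord}J,\ M-r+\operatorname{ord}(1+J)\}.$$

For a quadratic étale $k$-algebra $L$ and $\delta\in L^*$, let

$$\Gamma(L,\delta)=k\oplus Lx\oplus\dots\oplus Lx^{s-1}\oplus k\sigma$$

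be the graded quotient of $k\oplus xL[x]$ in which $zx^s=\operatorname{Tr}_{L/k}(\delta z)\,\sigma$.

Finally, let $B$ be Gorenstein with a chosen socle generator $\sigma$, and let $\beta$ be a nondegenerate symmetric bilinear form on a vector space $Z$. Define $B\#\beta=B\oplus Z$ by $\mathfrak m_BZ=0$ and $zz'=\beta(z,z')\sigma$. Forms are taken up to isometry.

In the tables, $a,b$ range over $k^*$ and $\phi$ ranges over $\mathcal R$. A *monomial* may have any nonzero coefficient.

**Theorem A.** (i) *The almost stretched Gorenstein algebras with invariants $h,s,t$ are the algebras $B\#\beta$, with $\beta$ of rank $h-2$ and $B$ in the following table. Rows G1–G3 apply when $m\ge3$, and there $\sigma=x^s$. Rows G4 and G5 apply when $m=2$.*

| Row | $B$ | Equivalent data |
|---|---|---|
| G1 | $k[[x,y]]/(xy,\ y^{t+1}-cx^s)$, with $c\in k^*$ | $(a^sb^{-t-1}c,\ a^s\beta)$ |
| G2 | $B(0,cx^m)$, with $c\in k^*$ | $(a^mb^{-2}c,\ a^s\beta)$ |
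| G3 | $V(r,J)$, with $2\le r<T$ and $\operatorname{ord}J=m-2r$ | $(r,\tilde J,\phi'(0)^s\beta)$, where $\tilde J\equiv J^\phi \bmod x^{N(r,J)}O$ |
| G4 | $\Gamma(L,\delta)$ | $(\tilde L,\ bz^{-s}\iota(\delta),\ b\beta)$, where $\iota:L\to\tilde L$ is an isomorphism and $z\in\tilde L^*$ |
| G5 | $k[[x,y]]/(y^2-D,\ x^s+\gamma x^{s-1}y)$, with $\sigma=x^{s-1}y$ | $(b^{-2}D(ax),\ a^{-1}b\gamma,\ a^{s-1}b\beta)$ |

*In G5, $D$ is zero or a monomial in $x$ of degree between $3$ and $t$. The scalar $\gamma\in k$ is arbitrary if $p\mid s$, and is zero otherwise.*

(ii) *The planar non-Gorenstein algebras of type $(s,t)$ are the following.*

| Row | Algebra | Equivalent data |
|---|---|---|
| P1 | $k[[x,y]]/(xy,\ x^{s+1},\ y^{t+1})$, for $m\ge2$ | no parameters |
| P2 | $B(0,Q)$, with $Q$ zero or a monomial of degree $e$, $m<e\le s$ | $b^{-2}Q(ax)$ |
| P3 | $V(r,J)$, with $2\le r<T$ and $\operatorname{ord}J>m-2r$ | $(r,\tilde J)$, where $\tilde J\equiv J^\phi\bmod x^{N(r,J)}O$ |

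(iii) *Two listed algebras are isomorphic if and only if they lie in the same row and their data are related as in the last column.*

It remains to make G3 and P3 explicit. Write $J=c+F$, where $c=J(0)$ if $\operatorname{ord}J=0$ and $c=0$ otherwise. Put $d=\operatorname{ord}F$, so $d\ne0$. For $K\ge0$, let $X(d,K)$ be the set of jets

$$x^d(u_0+u_1x+\dots+u_Kx^K)\bmod x^{d+K+1}O,\qquad u_0\neq0 .$$

The group $\mathcal R$ acts on it by substitution.

If $p>0$, let $\pi(n)$ be the largest power of $p$ dividing $n$. For $d>0$ and $F\in X(d,K)$, put

$$\psi_F(j)=\min\{i+j\pi(d+i):u_i\neq0\}\qquad(j\ge1).$$

Call $F$ *reduced* if $u_0=1$ and $u_{\psi_F(j)}=0$ whenever $\psi_F(j)\le K$. For $d<0$, call $F$ reduced if $1/F$ is reduced.

**Theorem B.** (i) *Fix $r$, and impose the condition on $\operatorname{ord}J$ from G3 or P3. The equivalence classes of series $J$ are, without repetition, the constants $J=c$ and the $\mathcal R$-orbits of jets $F\in X(d,K)$ for the following values.*

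| $c$ | $d$ | $K$ |
|---|---|---|
| $0$ | $d<0$ | $T-r-1$ |
| $0$ | $0<d<M-r$ | $\min(t,M-d)-r-1$ |
| $-1$ | $0<d<t-r$ | $\min(t-d,M)-r-1$ |
| $c\ne0,-1$ | $0<d<T-r$ | $T-d-r-1$ |

(ii) *If $p\nmid d$, every orbit contains a monomial $ux^d$, with $u$ unique up to $d$-th powers in $k^*$. In particular there is just one orbit if $k=\bar k$.*

(iii) *Let $k=\bar k$ and $p\mid d$. Every orbit contains a reduced jet, and only finitely many. The set of reduced jets has dimension $0$ if $K=0$. For $K\ge1$ its dimension is*

$$\left\lceil\frac{K-\lfloor K/p\rfloor}{p}\right\rceil\quad\text{if }\pi(d)=p,\qquad\qquad 1+\left\lfloor\frac{K-\lfloor K/p\rfloor}{p}\right\rfloor\quad\text{if }\pi(d)\ge p^2 .$$

For $k=\bar k$, the *number of moduli* is the dimension of a constructible parameter space in which every isomorphism class occurs, and occurs finitely often. It does not depend on the parameter space, because the isomorphism relation between two such spaces is constructible, with finite nonempty fibres over both.

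Over $\bar k$, the rows other than G3 and P3 contain finitely many classes. So Theorem B gives the number of moduli for every type: take the maximum over its cases, adding one when the parameter $c\neq 0,-1$ is present.

**Corollary C.** *Let $k=\bar k$, and consider the Gorenstein algebras with given $h,s,t$.*

(i) *There are infinitely many classes if and only if some integer $r$ satisfies*

$$\big(m=2r\ \text{ and }\ 2\le r<T\big)\qquad\text{or}\qquad\big(p\mid m-2r\ \text{ and }\ 2+m-M\le r\le T-2\big).$$

*Otherwise the number of classes is $T$ if $m\ge3$. If $m=2$, it is $t$ when $p\nmid s$ and $2t-1$ when $p\mid s$.*

(ii) *If $s\ge3t$ and $p>0$, the number of moduli is*

$$\frac{p-1}{2p^2}\,t+O(1),$$

*with an absolute implied constant. For $p=0$ the same Hilbert function has exactly $t$ classes.*

**Example.** Take $p=3$ and $(s,t)=(10,4)$. The algebras

$$k[[x,y]]/(y^2-2x^2y-x^7-ux^8,\ x^4y),\qquad u\in k,$$

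are pairwise non-isomorphic. Indeed, $J=x^3+ux^4$ and $N(2,J)=5$, and $J^\phi\equiv a^3x^3+ua^4x^4\bmod x^5$ with $a=\phi'(0)$. The equation $a^3=1$ forces $a=1$. Over $\mathbb C$ this Hilbert function has four Gorenstein classes.

## 2. Reduction to the plane

**Lemma 1.** *If $H(2)=2$, there is $x\in\mathfrak m$ with $x\mathfrak m=\mathfrak m^2$.*

*Proof.* By Nakayama's lemma we may compute in $\mathfrak m^2/\mathfrak m^3$. This space is spanned by squares, so it has a basis $u^2,v^2$. If $uv\notin ku^2$, take $x=u$. If $uv\notin kv^2$, take $x=v$. Otherwise $uv=0$, and $x=u+v$ works. ∎

In particular, $H$ is non-increasing from degree one on.

The existence of the following decomposition is known in the language of connected sums; see for example [G]. We also need its uniqueness.

**Proposition 2.** *Every almost stretched Gorenstein algebra is isomorphic to some $B\#\beta$, with $B$ planar, Gorenstein and of the same type. Moreover, $B\#\beta\cong\tilde B\#\tilde\beta$ if and only if there are an isomorphism $\theta:B\to\tilde B$ and $c\in k^*$ with $\theta(\sigma)=c\tilde\sigma$ and $\tilde\beta\cong c\beta$.*

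*Proof.* Let $A$ be almost stretched and Gorenstein. Its socle is $\mathfrak m^s$, and $s\ge3$. Put $W=(0:\mathfrak m^2)$ and $W_0=W\cap\mathfrak m^2$. Then $W\mathfrak m\subset\mathfrak m^s$, and Gorenstein duality gives $(0:W)=\mathfrak m^2$. So multiplication is a socle-valued symmetric form on $W$ with radical $W_0$.

Choose a complement $Z$ of $W_0$ in $W$, and put $\mathfrak b=\mathfrak m\cap(0:Z)$. Nondegeneracy on $Z$ gives $\mathfrak m=\mathfrak b\oplus Z$. Hence $\mathfrak m^3=\mathfrak b^3$ and $Z^2\subset\mathfrak m^s\subset\mathfrak b^3$, so $\mathfrak m^2=\mathfrak b^2$. The subalgebra $B_Z=k\oplus\mathfrak b$ has the same socle and type as $A$, and $A=B_Z\#\beta$.

Choose $x\in\mathfrak b$ with $x\mathfrak b=\mathfrak b^2$. Suppose $\dim\mathfrak b/\mathfrak b^2>2$. Since $x\mathfrak b^2=\mathfrak b^3$, some $z\in\mathfrak b\setminus\mathfrak b^2$ satisfies $xz=0$. Then $z\in W\cap\mathfrak b=W_0\subset\mathfrak b^2$, a contradiction. So $B_Z$ is planar.

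Applied to a planar Gorenstein algebra $B$, this construction must give $Z=0$. Thus $(0:_B\mathfrak m_B^2)\subset\mathfrak m_B^2$. Any algebra $B\#\beta$ is Gorenstein, and it follows that its given summand $Z$ is a complement of $W_0$ in $W$, with $B=B_Z$.

It now suffices to show that any two complements $Z,Z'$ are related by an automorphism of $A$. We use an Eichler transformation. Write $Z'=\{z+\tau z\}$ with $\tau:Z\to W_0$ linear. Define $\tau^*:\mathfrak b\to Z$ by $z\cdot\tau^*u=u\cdot\tau z$ for all $z\in Z$. It vanishes on $\mathfrak m^2$. Put

$$\Theta(1)=1,\qquad \Theta(z)=z+\tau z,\qquad \Theta(u)=u-\tau^*u-\tfrac12\tau\tau^*u\quad(u\in\mathfrak b).$$

This linear map is the identity on $\mathfrak m^2$ and is unipotent on $\mathfrak m/\mathfrak m^2$, so it is bijective. From $W_0W=0$ and $Z\mathfrak b=0$ we get $\Theta(z)\Theta(z')=zz'$ and $\Theta(z)\Theta(u)=0$. Also

$$\Theta(u)\Theta(v)=uv+\tau^*u\cdot\tau^*v-\tfrac12u\cdot\tau\tau^*v-\tfrac12v\cdot\tau\tau^*u=uv .$$

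So $\Theta$ is an automorphism with $\Theta(Z)=Z'$. ∎

To prove Theorem A, we must therefore classify planar algebras and, in the Gorenstein case, record how isomorphisms scale the socle.

## 3. Planar algebras

### 3.1. Presentations

A planar algebra $B$ has exactly one quadratic relation in its associated graded ring, up to a scalar. Call $B$ *nodal* if this quadric has rank two, and *cuspidal* if it has rank one. Weierstrass preparation and completion of the square give

$$B=C_D/I,\qquad C_D=O[w]/(w^2-D).$$

Here $\operatorname{ord}D=2$ in the nodal case and $\operatorname{ord}D\ge3$ in the cuspidal case.

The maximal ideal $\mathfrak n=xO\oplus wO$ of $C_D$ satisfies $\mathfrak n^{i+1}=x^i\mathfrak n$. So $B$ has type $(s,t)$ exactly when $\mathfrak n/I\cong O/x^t\oplus O/x^s$ as an $O$-module. By the elementary divisor theorem this means

$$I=Ox^ty+x^s\mathfrak n\quad\text{for some }y\in\mathfrak n\setminus x\mathfrak n. \tag{1}$$

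Such a submodule has colength $s+t+1$ in $C_D$. Write $y=\alpha x+\lambda w$ with $\alpha,\lambda\in O$.

Suppose $\lambda$ is a unit. We may then take $y=w+P$ with $P\in xO$, so that $y^2=2Py+Q$ with $Q=D-P^2$. The module (1) equals $Ox^{s+1}\oplus Ox^ty$. It is an ideal exactly when $Q\in x^mO$, and in that case

$$B=B(P,Q)=O/x^{s+1}\oplus(O/x^t)\,y .$$

The annihilator of $x$ is spanned by $x^s$ and $x^{t-1}y$. We have $yx^s=0$ and $y\cdot x^{t-1}y=x^{t-1}Q$. Hence

$$B(P,Q)\text{ is Gorenstein}\iff\operatorname{ord}Q=m. \tag{2}$$

Suppose $\lambda$ is not a unit. Then $y$ is $x$ times a unit of $C_D$. So $x^{t+1}\in I$ and $\mathfrak n^{t+2}\subset I$, which gives $m\le2$. If $m=2$, comparing colengths gives $I=x^sC_D$, so $B$ is Gorenstein. Whenever $m=1$, we have $I=x^s\mathfrak n$ and may choose $y=w$.

Thus *every planar algebra is some $B(P,Q)$, except possibly the Gorenstein algebras with $m=2$.* Outside that exception we may take $P=0$ if $m=1$, and (2) gives $\operatorname{ord}Q\ge3$ if $m\ge2$.

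### 3.2. Nodal algebras

**The case $m=1$.** Every element of $1+xO$ is a square, so $B\cong B(0,cx^2)$. The class of $c$ modulo squares is the discriminant of the quadric, so it is an invariant. This is P2 with $e=2$.

**The case $m\ge2$, excluding Gorenstein algebras with $m=2$.** Here $\operatorname{ord}Q\ge3$ and $\operatorname{ord}P=1$. So $D=P^2+Q$ is a square, and $C_D\cong k[[u,v]]/(uv)$.

Let $i$ and $j$ be the least orders of the $u$-parts and $v$-parts of elements of $I$. Multiplying by $u$ and $v$ shows that $u^{i+1},v^{j+1}\in I$. So $I$ is either $(u^i,v^j)$ or $(v^j-cu^i)$ with $c\ne0$. The Hilbert function determines the exponents, and we obtain P1 and G1.

Let $\theta$ be an isomorphism from the G1 algebra with parameter $c$ to the one with parameter $\tilde c$. It preserves the quadric $xy$. Since $\theta(x)^s\ne0$ and $y\mathfrak m^{s-1}=0$, its linear part is $x\mapsto ax$, $y\mapsto by$.

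Write $\theta(y)=f(x)+g(y)$. The relation $\theta(x)\theta(y)=0$ gives $\operatorname{ord}f\ge s-1$. Hence $\theta(y)^{t+1}=b^{t+1}y^{t+1}$ and $\theta(x)^s=a^sx^s$. This gives the rule in G1, and diagonal substitutions realize it.

**The Gorenstein case with $m=2$.** We may take $D=cx^2$. Then $C_D=k+xL[[x]]$ with $L=k[\epsilon]/(\epsilon^2-c)$ and $w=\epsilon x$. Since $\mathfrak n^{s+1}\subset I\subset\mathfrak n^s$, the ideal $I$ is given by the kernel of a functional $\operatorname{Tr}(\delta\,\cdot)$ on $L$. The socle of $B$ in degree $s-1$ is $\operatorname{Ann}_L(\delta)x^{s-1}$, and there is no socle in lower degree. So the Gorenstein algebras are the $\Gamma(L,\delta)$ with $\delta\in L^*$.

An isomorphism between two of them induces a graded isomorphism with the same effect $\sigma\mapsto b\tilde\sigma$ on the socle. The graded isomorphism preserves the quadric, so it lifts to $k\oplus xL[x]\to k\oplus x\tilde L[x]$. Inverting the homogeneous non-zero-divisors gives a graded isomorphism $L[x^{\pm1}]\to\tilde L[x^{\pm1}]$.

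Such a map has the form $\ell x^i\mapsto\iota(\ell)z^ix^i$. It descends to the quotients, with socle factor $b$, exactly when $\tilde\delta z^s=b\,\iota(\delta)$. This is G4.

## 4. Cuspidal algebras

### 4.1. Factoring an isomorphism

Let $\operatorname{ord}D\ge3$. A *shear* is an isomorphism $C_D\to C_{D_1}$ of the form

$$x\mapsto x+\eta w,\qquad w\mapsto w+\mu,\qquad \eta\in O,\quad\mu\in x^2O,\quad\operatorname{ord}D_1\ge3 .$$

A *reparametrization* is a map $x\mapsto\phi(x)$, $w\mapsto w$ with $\phi\in\mathcal R$. Both induce isomorphisms between quotients by corresponding ideals.

**Lemma 3.** *Every isomorphism $\theta:C_D/I\to C_{\tilde D}/\tilde I$ of cuspidal algebras is a shear, followed by a reparametrization, followed by an $O$-algebra isomorphism. For each $D$ and each $c\in k$ there is a shear with $\eta=c$.*

*Proof.* Lift $\theta^{-1}(x)$ to $X\in C_D$. Since $X^2\notin\mathfrak n^3$ and $w^2\in\mathfrak n^3$, the elements $X,w$ generate $\mathfrak n$. Weierstrass preparation in these coordinates gives

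$$C_D=k[[X]][W]/(W^2-D_0(X)),\qquad w=W+\mu_0(X),$$

with $\operatorname{ord}\mu_0\ge2$ and $\operatorname{ord}D_0\ge3$.

Write $x=\phi(X)+\eta_0(X)W$. Since $x,W$ generate $\mathfrak n$, we have $\phi\in\mathcal R$. Passing from the coordinates $(x,w)$ to $(\phi(X),W)$ is a shear. Passing on to $(X,W)$ is a reparametrization. The remaining factor of $\theta$ sends $X$ to $x$, so it is $O$-linear.

For the last assertion, apply the construction to $X=x-cw$. ∎

### 4.2. The effect of a shear

Call $(P,Q)$ *admissible* if $\operatorname{ord}P\ge2$ and $\operatorname{ord}Q\ge\max(m,3)$. By §3.1, admissible pairs give all cuspidal algebras except the Gorenstein ones with $m=2$. We keep the notation $D=P^2+Q$ and $y=w+P$.

The next lemma is the main step. It computes the effect of a shear exactly, so no integration of vector fields is needed.

**Lemma 4.** *Let $(P,Q)$ be admissible, and let $q$ be the coefficient of $x^m$ in $Q$. A shear $\theta$ induces an isomorphism $B(P,Q)\to B(P_2,D_1-P_2^2)$, where $P_2\in x^2O$ and, for some $\kappa\in1+xO$,*

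$$D_1=\kappa^2D,\qquad P_2\equiv\kappa P+\tfrac12(s+t+1)\,q\,\eta(0)\,x^{m-1}\pmod{x^m}.$$

*In the Gorenstein case it sends $x^s$ to $x^s$.*

*Proof.* Put $n=\operatorname{ord}D_1$, $r=\operatorname{ord}P$ and $e=\operatorname{ord}Q$. For $F\in O$, write

$$F(x+\eta w)=F_++F_-w\quad\text{in }C_{D_1},\qquad F_\pm\in O.$$

The binomial theorem and $w^2=D_1$ show that, for $F\in x^jO$,

$$F_+\equiv F\pmod{x^{j+n-2}},\qquad F_-\equiv\eta F'\pmod{x^j}. \tag{3}$$

In particular $F_-\in x^{j-1}O$.

*Step 1: the curve.* The relation $\theta(w)^2=\theta(D)$ says that $2\mu=D_-$ and $D_1=D_+-\mu^2$. By (3), we get $\operatorname{ord}D=n$ and $D_1\in D(1+x^{n-2}O)$. Choose $\kappa\in1+x^{n-2}O$ with $D_1=\kappa^2D$.

From $D=P^2+Q$ we obtain

$$\mu=P_+P_-+\tfrac12Q_-,\qquad D_+=P_+^2+P_-^2D_1+Q_+ .$$

Therefore $Q_0:=D_1-P_+^2$ satisfies

$$(1-P_-^2)\,Q_0=Q_+-P_+P_-Q_--\tfrac14Q_-^2 .$$

Since $n\ge\min(2r,e)$, (3) gives

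$$Q_0\equiv Q\pmod{x^{\,e+\min(2r,e)-2}}. \tag{4}$$

*Step 2: we show $P_+\equiv\kappa P \pmod{x^m}$.* By (3), $P_+-\kappa P\in x^{r+n-2}O$. This suffices if $n\ge m$.

If $n<m$, then $n=2r<e$. By (4),

$$(P_+-\kappa P)(P_++\kappa P)=\kappa^2Q-Q_0\in x^{e+2r-2}O .$$

The second factor has order exactly $r$, because $p\ne2$. So the first has order at least $e+r-2\ge m$.

*Step 3: the ideal.* We have $\theta(y)=(1+P_-)y_1$, where

$$y_1=w+P_1,\qquad P_1=P_++\frac{Q_-}{2(1+P_-)}\in x^2O .$$

Put $Q_1=D_1-P_1^2$, so that $wy_1=P_1y_1+Q_1$. Since $P_1^2-P_+^2\in x^{e+1}O$, (4) gives $Q_1\equiv Q\pmod{x^{e+1}}$.

By (3), $(x+\eta w)^t=x^tf+x^{t-1}gw$ with $f\equiv1$ and $g\equiv t\eta$ modulo $x$. Hence

$$(x+\eta w)^ty_1=x^t\Big(f+\frac{gP_1}{x}\Big)(w+P_2),\qquad P_2=P_1+\frac{gQ_1}{xf+gP_1}\in x^2O .$$

The factor $f+gP_1/x$ lies in $1+xO$. So $\theta(I)$ contains $Ox^t(w+P_2)+x^s\mathfrak n$, and equality holds because the colengths agree.

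By Step 2 and (3),

$$P_2\equiv\kappa P+\big(\tfrac m2+t\big)\,q\,\eta(0)\,x^{m-1}\pmod{x^m}.$$

Since $m+2t=s+t+1$, this is the stated formula.

In the Gorenstein case $s-1\ge t$, so $x^{s-1}w=-x^{s-1}P_2=0$ in the target. By (3), $(x+\eta w)^s=x^s$ there. ∎

**Proposition 5.** *For admissible pairs, $B(P,Q)\cong B(\tilde P,\tilde Q)$ if and only if there are $\phi\in\mathcal R$, $\lambda\in O^*$ and $\nu\in x^MO$ such that*

$$\tilde P\equiv\lambda P^\phi+\nu\pmod{x^t},\qquad \tilde Q\equiv\lambda^2Q^\phi-2\lambda P^\phi\nu-\nu^2\pmod{x^{s+1}}. \tag{5}$$

*In the Gorenstein case, the factors by which isomorphisms multiply $x^s$ are exactly the numbers $\phi'(0)^s$ arising from solutions of (5).*

*Proof.* Call the transformation

$$(P,D)\mapsto(\lambda P^\phi+\nu,\ \lambda^2D^\phi)$$

the *move* $(\phi,\lambda,\nu)$. The moves with $\nu\in x^MO$ form a group. Condition (5) says that $(\tilde P,\tilde Q)$ agrees with the result of such a move, modulo $x^t$ and $x^{s+1}$ respectively.

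The inverse of an $O$-algebra isomorphism $B(P,Q)\to B(\tilde P,\tilde Q)$ sends $y$ to some $y'=\lambda y+\nu$ with $\lambda\in O^*$. The relation $x^ty'=0$ means $\nu\in x^mO$. Also

$$y'^2=2(\lambda P+\nu)y'+(\lambda^2Q-2\lambda P\nu-\nu^2).$$

So $O$-algebra isomorphisms are described exactly by (5) with $\phi=x$ and $\nu\in x^mO$. They fix $x^s$.

A reparametrization gives the move $(\phi,1,0)$ and multiplies $x^s$ by $\phi'(0)^s$. By Lemma 4 and (2), a shear gives a move $(x,\kappa,\nu_0)$ with $\nu_0\in x^MO$. Lemma 3 now proves necessity.

We have already realized all moves with $\nu\in x^mO$, which proves sufficiency if $M=m$. If $M=m-1$, then $(s+t+1)q\ne0$. By Lemmas 3 and 4, the coefficient of $x^{m-1}$ in $\nu_0$ can then be prescribed. The move $(\phi,\lambda,\nu)$ is the move $(x,\kappa,\nu_0)$ followed by

$$\big(\phi,\ \lambda/\kappa^\phi,\ \nu-\lambda\nu_0^\phi/\kappa^\phi\big).$$

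Since $\kappa(0)=1$, a suitable shear puts the last entry in $x^mO$. The resulting isomorphism has socle factor $\phi'(0)^s$. ∎

### 4.3. Solving the congruences

By (5), $\min(\operatorname{ord}P,T)$ is an isomorphism invariant.

**The case $\operatorname{ord}P\ge T$.** We can make $P=0$: take $\nu=0$ if $P\in x^tO$, and $\nu=-P$ if $P\in x^MO$. A suitable $\lambda$ then makes $Q$ zero or a monomial of degree at most $s$.

If $P=\tilde P=0$ in (5), then $\nu\in x^tO\cap x^MO$, so $\nu^2\in x^{t+M}O$. In the non-Gorenstein case $t+M=s+1$. In the Gorenstein case $t+M\ge s>m=\operatorname{ord}Q$. Comparing leading terms therefore gives $\tilde Q=\lambda(0)^2Q(\phi'(0)x)$. This gives G2 and the rest of P2, and diagonal substitutions realize the stated rules.

**The case $2\le r=\operatorname{ord}P<T$.** The choice $\lambda=x^r/P$ shows that $B(P,Q)\cong V(r,J)$ with $J=Q/P^2$.

Now compare $V(r,J)$ and $V(r,\tilde J)$, with $\phi$ fixed. Put

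$$P^*=\lambda\phi^r+\nu,\qquad u=(P^*/x^r)^2,\qquad v=(\lambda\phi^r/P^*)^2 .$$

The first congruence in (5) says $P^*\equiv x^r\pmod{x^t}$. As $(\lambda,\nu)$ runs through its solutions, $(u,v)$ runs through

$$(1+x^{t-r}O)\times(1+x^{M-r}O).$$

Indeed, squaring is bijective on both groups, and the two square roots determine $P^*$, $\lambda$ and $\nu$ in turn.

The second congruence in (5) becomes

$$\tilde J\equiv uJ^\phi+u(v-1)(1+J^\phi)\pmod{x^{s+1-2r}O}.$$

The right side runs through exactly

$$J^\phi+x^{t-r}J^\phi O+x^{M-r}(1+J^\phi)O=J^\phi+x^{N(r,J)}O .$$

One of $J$ and $1+J$ has order at most zero. Therefore

$$N(r,J)\le\max(t-r,M-r)\le(t-r)+(m-r)=s+1-2r.$$

So (5) is solvable for this $\phi$ exactly when $\tilde J\equiv J^\phi\bmod x^{N(r,J)}O$. Together with (2), this gives G3 and P3.

### 4.4. Cuspidal Gorenstein algebras with $m=2$

Here $s\ge3$, and (1) gives $I=kg+\mathfrak n^{s+1}$ with $g=\alpha x^s+\gamma x^{s-1}w$ and $\alpha,\gamma\in k$. If $\alpha=0$, the algebra is $B(0,D)$, which is not Gorenstein. So we may take $\alpha=1$.

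The elements $xg,wg$ generate $\mathfrak n^{s+1}$ by Nakayama's lemma. Thus the algebras in question are the complete intersections

$$E(D,\gamma)=C_D/(x^s+\gamma x^{s-1}w),\qquad\sigma=x^{s-1}w .$$

The three factors in Lemma 3 act as follows.

- A shear multiplies $D$ by an element of $1+xO$, as in Step 1 of Lemma 4. Since $w^2\in\mathfrak n^3$ and $\mu\in\mathfrak n^2$, it replaces $\gamma$ by $\gamma+s\eta(0)$ and fixes $\sigma$.
- A reparametrization with $a=\phi'(0)$ replaces $(D,\gamma)$ by $(D^\phi,\gamma/a)$ and multiplies $\sigma$ by $a^{s-1}$.
- An $O$-algebra isomorphism $w\mapsto\lambda w+\nu$ onto $E(\tilde D,\tilde\gamma)$ requires $\lambda^2\tilde D+\nu^2-D+2\lambda\nu w\in\mathfrak n^s$. So $\nu\in x^{s-1}O$ and $\tilde D\equiv\lambda^{-2}D\pmod{x^s}$. With $b=\lambda(0)$, it multiplies $\sigma$ by $b$, and $\tilde\gamma=b\gamma$.

Hence the rule in G5 is necessary. Diagonal substitutions realize it.

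It remains to reach the listed forms. If $p\nmid s$, a shear makes $\gamma=0$. If $\operatorname{ord}D<s$, multiplying $w$ by an element of $1+xO$ makes $D$ a monomial. If $D\equiv cx^s\pmod{x^{s+1}}$, then $w+\frac12c\gamma x^{s-1}$ has square zero in $E(D,\gamma)$, so $E(D,\gamma)\cong E(0,\gamma)$.

Different rows are distinguished by the type, the Gorenstein property, the rank of the quadric and $\min(\operatorname{ord}P,T)$. With Proposition 2, this proves Theorem A. ∎

## 5. The one-variable problem

### Proof of Theorem B (i) and (ii)

We have $N(r,J)>\min(\operatorname{ord}J,0)$, so $c$ is an invariant. If $d\ge N(r,J)$, then $J$ is equivalent to the constant $c$. Otherwise $d$ is an invariant too, and the class of $J$ is the orbit of $F$ in $X(d,K)$ with $K=N(r,J)-d-1$.

In the four rows of the table, the pair $(\operatorname{ord}J,\operatorname{ord}(1+J))$ is $(d,d)$, $(d,0)$, $(0,d)$ and $(0,0)$. Substituting these values in $N(r,J)$ gives the stated ranges of $d$ and values of $K$.

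If $p\nmid d$, every element of $1+xO$ has a $d$-th root in $1+xO$. So $F=u_0\phi^d$ for some $\phi\in\mathcal R$. Any substitution $\phi$ multiplies the leading coefficient by $\phi'(0)^d$. This proves (ii). ∎

### Proof of Theorem B (iii)

The successive removal of coefficients below is a standard method. It is used by Nguyen [N] for power series, and by Krasner and Monge [M] for Eisenstein polynomials. We need a truncated version with an exact parameter count.

The map $F\mapsto1/F$ is an equivariant isomorphism $X(d,K)\to X(-d,K)$, so we assume $d>0$.

*Step 1: $\psi_F$ is constant on orbits.* For $b\ge0$, let $n_b$ be the least exponent occurring in $F$ that is not divisible by $p^{b+1}$, or $\infty$ if there is none. Substitution preserves $k[[x^{p^{b+1}}]]$, so $n_b$ is an invariant. Moreover,

$$\psi_F(j)=\min_b\,(n_b-d+jp^b).$$

Thus $\psi=\psi_F$ is an invariant. It is strictly increasing in $j$.

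*Step 2: existence and finiteness.* Let $\phi=x(1+\alpha x^j+\cdots)$. For $n\ge1$,

$$\phi^n=x^n\Big(1+\frac n{\pi(n)}\,\alpha^{\pi(n)}x^{j\pi(n)}+\cdots\Big).$$

Hence

$$F^\phi-F=\Lambda(\alpha)\,x^{d+\psi(j)}+\text{higher terms},\qquad \Lambda(\alpha)=\sum_i u_i\frac{d+i}{\pi(d+i)}\,\alpha^{\pi(d+i)}. \tag{6}$$

The sum is over the indices $i$ attaining the minimum that defines $\psi(j)$. These indices have distinct values of $\pi(d+i)$, so $\Lambda$ is a nonconstant polynomial.

First rescale $x$ to make $u_0=1$. Then use (6) for $j=1,2,\dots$ to make $u_{\psi(j)}=0$ whenever $\psi(j)\le K$. Each step leaves the lower coefficients unchanged, so the result is reduced.

Conversely, every element of $\mathcal R$ factors as $\phi_0\circ\phi_1\circ\cdots$, with $\phi_0=\alpha_0x$ and $\phi_j=x+\alpha_jx^{j+1}$. Suppose it carries $F$ to a reduced jet. There are finitely many possibilities for $\alpha_0$.

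If $\psi(j)\le K$, the factors after $\phi_j$ do not change $u_{\psi(j)}$. So, given the earlier factors, (6) leaves finitely many possibilities for $\alpha_j$. Once $\psi(j)>K$, all remaining factors together fix the jet. Therefore the orbit contains finitely many reduced jets, and this procedure lists them all.

*Step 3: a formula for the dimension.* Apart from the condition $u_0=1$, being reduced depends only on the support of $F$. So the dimension $\Delta$ of the set of reduced jets is the largest number of nonzero coefficients among $u_1,\dots,u_K$ in a reduced jet. Put

$$S_j=\{1\le i\le K:\ i+j\pi(d+i)>K\}.$$

We claim that

$$\Delta=\max_{j\ge1,\ j\pi(d)>K}\big(|S_j|-j+1\big). \tag{7}$$

Observe that $\psi_F(j)>K$ if and only if $j\pi(d)>K$ and all nonzero coefficients have indices in $\{0\}\cup S_j$. Also, by (6), if $\psi(l)\le K$ then $u_{\psi(l)}$ takes every value in $k$ along the orbit.

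Let $F$ be reduced, and let $j$ be least with $\psi(j)>K$. The whole orbit is supported on $\{0\}\cup S_j$, so $\psi(1),\dots,\psi(j-1)\in S_j$. These $j-1$ coefficients of $F$ vanish. This proves "$\le$" in (7).

Conversely, let $j\pi(d)>K$, and take $F$ with $u_0=1$ and support $\{0\}\cup S_j$. Delete the terms with indices $\psi(l)\le K$; there are at most $j-1$ of them. None has exponent $n_b$, because the coefficient of $x^{n_b}$ never vanishes along the orbit. So deleting them does not change $\psi$, and the result is reduced. This proves "$\ge$".

*Step 4: evaluation.* If $K=0$, then $\Delta=0$. Let $K\ge1$ and $K_1=\lfloor K/p\rfloor$.

For $\max(K_1,1)\le j\le K$, the set $S_j$ consists of the multiples of $p$ in $[1,K]$ and the integers in $(K-j,K]$. So

$$|S_j|-j+1=1+\Big\lfloor\frac{K-j}p\Big\rfloor, \tag{8}$$

which is non-increasing in $j$. Values $j>K$ contribute at most $0$ to (7).

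If $\pi(d)=p$, the least value of $j$ allowed in (7) is $K_1+1$. Then (8) gives $\Delta=\lceil(K-K_1)/p\rceil$.

If $\pi(d)\ge p^2$, then $j=\max(K_1,1)$ is allowed, and (8) gives $1+\lfloor(K-K_1)/p\rfloor$. We must check that a smaller value $j=K_1-l\ge1$ gives no more. The set $S_j$ is contained in $S_{K_1}$, and the difference contains two disjoint sets:

- the integers prime to $p$ in $(K-K_1,\,K-j]$, of which there are at least $\lfloor l/2\rfloor$;
- the integers $pi$ with $1\le i\le l$ and $p\nmid i$, of which there are at least $\lceil l/2\rceil$. For these, $\pi(d+pi)=p$ and $pi+jp\le pK_1\le K$.

So $|S_j|\le|S_{K_1}|-l$, as required. ∎

### Proof of Corollary C

Over $\bar k$ the form $\beta$ is unique, and each of G1, G2 and G4 is a single class.

In G5, the coefficient of $D$ and the scalar $\gamma$ can be simultaneously normalized to lie in $\{0,1\}$, because $\deg D\ne2$. So G5 has $t-1$ classes if $p\nmid s$, and $2(t-1)$ classes if $p\mid s$. This settles $m=2$, where $T\le2$ and no integer $r$ satisfies the conditions in (i).

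Let $m\ge3$ and $2\le r<T$. If $m=2r$, the invariant $c\in k^*$ gives infinitely many classes. Otherwise $c=0$ and $d=m-2r$. The first two rows of the table in Theorem B then give

$$K=\min(t-r,\ M-r,\ r+M-m)-1 .$$

By Theorem B there is one class for this $r$, unless $p\mid d$ and $K\ge1$, in which case there are infinitely many. The inequality $K\ge1$ is equivalent to $2+m-M\le r\le T-2$. In the finite case the total is $2+(T-2)=T$. This proves (i).

Now let $s\ge3t$. Then $T=t$ and $m>2r$ for all $r<t$, so (i) gives $t$ classes when $p=0$. Also $K=\min(t-r,r)+O(1)$.

For $p>0$, a value of $r$ with $p\mid m-2r$ contributes $\frac{p-1}{p^2}K+O(1)$ moduli, and the other values contribute none. The divisibility condition selects one residue class modulo $p$. If $t\ge p+2$, the largest available $K$ is therefore $t/2+O(p)$, which gives the formula in (ii). If $t<p+2$, both the number of moduli and the main term are bounded by absolute constants. ∎

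## References

Items marked † are cited from memory, for attribution only.

- **[DG]**† A. Dimca, C. G. Gibson, *Contact unimodular germs from the plane to the plane*, Quart. J. Math. Oxford 34 (1983).
- **[EH]**† J. Elias, R. Homs, *On the analytic type of Artin algebras*, Comm. Algebra 44 (2016).
- **[EV]** J. Elias, G. Valla, *Isomorphism classes of certain Artinian Gorenstein algebras*, arXiv:0802.0841.
- **[G]** A. Gupta, *A study of good and bad Artinian Gorenstein local rings*, arXiv:1707.04056.
- **[J]** J. Jelisiejew, *Classifying local Artinian Gorenstein algebras*, arXiv:1511.08007.
- **[M]**† M. Monge, *A family of Eisenstein polynomials generating totally ramified extensions, identification of extensions and construction of class fields*, Int. J. Number Theory 10 (2014).
- **[MYZ]**† H. Ma, S. S.-T. Yau, H. Zuo, *Classification of unimodal isolated complete intersection singularities in positive characteristic*, preprint (2025).
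- **[N]** Nguyen Hong Duc, *The right classification of univariate power series in positive characteristic*, arXiv:1210.2868.
- **[P]**† B. Poonen, *Isomorphism types of commutative algebras of finite rank over an algebraically closed field*, Contemp. Math. 463 (2008).
- **[PPG]** T. H. Pham, G. Pfister, G.-M. Greuel, *Classification of simple 0-dimensional isolated complete intersection singularities*, arXiv:2404.19728.
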